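# Hamiltonian linking and symplectic packing in arbitrary convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cant proved that the spectral capacities of two Hamiltonian unlinked subsets of the ball $B^{2n}(a)$ sum to at most $a$. We extend this to every convex body, with $a$ replaced by its $n$-th Gutt–Hutchings capacity over $\mathbb Z/2$, or by a finer invariant introduced here. In particular, the ball can be replaced by any set of the same diameter. We also show that the spectral diameter of a uniformly convex Zoll domain equals its capacity, answering two questions of Cant, and that the optimal packing constant of the Lagrangian product of two unit $n$-balls is $3\sqrt3$ for all $n\ge2$.

## 1. Introduction

Let $V=\mathbb C^n$ and $\omega(x,y)=\langle ix,y\rangle$. All (co)homology has $\mathbb Z/2$ coefficients, as in [AAC].

For an open set $U$, let $G(U)$ be the group of time-one maps of Hamiltonians compactly supported in $U$, and put $G=G(V)$. Let $c(\phi)$ be Viterbo's spectral invariant [V], and let $\gamma(\phi)=c(\phi)+c(\phi^{-1})$. Their suprema over $G(U)$ are the *spectral capacity* $c(U)$ and the *spectral diameter* $\gamma(U)$. For a compact set, take the infimum over its open neighbourhoods. As in [Ca], we identify the generating function and Floer versions of these invariants.

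Two compact sets are *unlinked* if some element of $G$ moves them to opposite sides of a hyperplane.

### Previous results

Generalizing Gromov's two-ball theorem [Gr], Cant [Ca, Theorem 1] proved that unlinked sets $K_1,K_2\subset B^{2n}(a)$ satisfy
$$c(K_1)+c(K_2)\le a .$$
His argument bounds the sum by $\gamma(\Omega)$ for any container $\Omega$. It then uses the equality $\gamma(B^{2n}(a))=a$ of Alizadeh–Atallah–Cant [AAC], who also computed $\gamma$ for ellipsoids and polydiscs.

To my knowledge, the only upper bounds known for a general convex body were $\gamma(\Omega)\le 2c(\Omega)$ and those obtained by embedding $\Omega$ in a ball.

Cant asked whether $\gamma(\Omega)=c(\Omega)$ for uniformly convex Zoll domains, and for uniformly convex domains whose first and $n$-th Gutt–Hutchings capacities agree [Ca, §1.3.2]. Haim-Kislev [HK2] conjectured such an equivalence. She noted that it holds in dimension four, where Zoll domains are symplectic balls, and left it open in higher dimensions. She also proved that capacity is additive under hyperplane cuts when $c_1=c_n$, assuming that only one characteristic passes through each boundary point.

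### New results

Let $c_k(\Omega)$ be the $k$-th Ekeland–Hofer spectral invariant [EH] of a convex body, over $\mathbb Z/2$. It equals the $k$-th Gutt–Hutchings capacity over $\mathbb Z/2$ [M, Theorem A], and $c_1=c$. Let $\operatorname{sh}(\Omega)$ be the largest area of an orthogonal projection of $\Omega$ onto a complex line. In §2.1 we define a further number $\kappa(\Omega)\le 2c(\Omega)$.

**Theorem 1.** *Let $\Omega\subset\mathbb C^n$ be any convex body, and let $K_1,K_2\subset\Omega$ be unlinked compact sets. Then*
$$c(K_1)+c(K_2)\le\gamma(\Omega)\le\kappa(\Omega)\le c_n(\Omega)\le \operatorname{sh}(\Omega).$$
*For arbitrary compact $K_1,K_2\subset\Omega$, the same holds after subtracting $2\ell(K_1,K_2)$ from the left side, where*
$$\ell(K_1,K_2)=\inf\{\gamma(\psi):\psi\in G,\ \psi(K_1)\text{ and }K_2\text{ are unlinked}\}.$$

The main new assertion is $\gamma\le\kappa\le c_n$. For the ball it recovers Cant's theorem, without using [AAC]. For ellipsoids and polydiscs it gives the optimal constants found in [AAC]. The term $2\ell$ is an easy addition to Cant's argument, and I do not claim that the factor $2$ is optimal.

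**Corollary 2.** *Any two unlinked compact sets in $\mathbb C^n$ satisfy*
$$c(K_1)+c(K_2)\le\tfrac{\pi}{4}\operatorname{diam}(K_1\cup K_2)^2 .$$

Thus Cant's hypothesis "contained in a ball of radius $r$" can be weakened to "of diameter at most $2r$", with the same sharp conclusion. Enclosing the sets in a ball by Jung's theorem would lose a factor $4n/(2n+1)$.

**Corollary 3.** *(a) If a convex body, smooth or not, satisfies $c_1(\Omega)=c_n(\Omega)$, then $\gamma(\Omega)=c(\Omega)$. Moreover, $c(\Omega_1)+c(\Omega_2)=c(\Omega)$ whenever a hyperplane cuts it into convex bodies $\Omega_1,\Omega_2$.*

*(b) A smooth uniformly convex body is Zoll if and only if $\gamma(\Omega)=c(\Omega)$.*

Part (a) needs no hypothesis on the characteristics. Part (b) answers both of Cant's questions for uniformly convex domains, because for these domains equality of the first and $n$-th rational Gutt–Hutchings capacities is also equivalent to being Zoll [GGM, M]. The "if" direction of (b) is due to Cant.

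**Theorem 4.** *Let $n\ge2$ and $\Omega=\{q+ip:q,p\in\mathbb R^n,\ |q|\le1,\ |p|\le 1\}$. Then*
$$\sup\{c(K_1)+c(K_2):K_1,K_2\subset\Omega\text{ unlinked}\}=\gamma(\Omega)=\kappa(\Omega)=3\sqrt3 .$$

For $n=2$, the value of $\gamma$ also follows from [AAC] and Ramos's embeddings [R]. In high dimensions the earlier bounds cannot give it. Indeed $2c(\Omega)=8$, and a ball into which $\Omega$ embeds has capacity at least $(n!\operatorname{vol}\Omega)^{1/n}$. This number exceeds $3\sqrt3$ for $n\ge7$ and tends to $2\pi$.

### Method

The proof in [AAC] composes $\phi$ with the periodic flow of the ball. A general convex body has no periodic flow. We instead compare each of $\phi$ and $\phi^{-1}$ with the characteristic flow for time $T/2<c(\Omega)$, which is too short for any orbit to close. An intersection argument then joins the two resulting families of paths into loops.

The tools are Clarke duality [Cl], Chaperon's broken trajectories [Ch] and generating functions [V]. The use of the half-period symmetry was suggested by Seidel's equivariant pair-of-pants product [S].

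## 2. Preliminaries

We use the following known facts.

* **(F1)** The function $c$ on $G$ is nonnegative, conjugation invariant and subadditive [V].
* **(F2)** If $\phi_j\in G(U_j)$, with $U_1,U_2$ on opposite sides of a hyperplane, then $c(\phi_1\phi_2)=\max\{c(\phi_1),c(\phi_2)\}$ [HLS].
* **(F3)** For a convex body, $c(\Omega)$ is the least action of a generalized closed characteristic on $\partial\Omega$ [He, AK, I].

### 2.1. Clarke's functional and the invariant $\kappa$

Translate $\Omega$ so that $0$ is an interior point. Put
$$\sigma(y)=\max_{x\in\Omega}\omega(x,y),\qquad g=\sigma^2/4 .$$
For an $H^1$ path $\alpha:[0,1]\to V$, considered up to translation, define
$$v(\alpha)=\alpha(1)-\alpha(0),\qquad A(\alpha)=\tfrac12\int_0^1\omega(\alpha-\alpha(0),\dot\alpha)\,dt,$$
$$L(\alpha)=\int_0^1\sigma(\dot\alpha)\,dt,\qquad E(\alpha)=\int_0^1 g(\dot\alpha)\,dt .$$
Then $E\ge L^2/4$, with equality when the speed $\sigma(\dot\alpha)$ is constant.

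By (F3) and Clarke's dual principle [Cl, AO], $c(\Omega)$ is the minimum of $E/A$ over loops with $A>0$. Equivalently, it is the infimum of $L^2/4A$ over closed polygons with $A>0$; this formula holds wherever the origin lies. In particular,
$$E(w)\ge c(\Omega)A(w)\quad\text{for every loop }w. \tag{1}$$

Let $\mathcal L=H^1(\mathbb R/\mathbb Z,V)/V$ and
$$\Lambda^T=\{w\in\mathcal L:E(w)<TA(w)\}.$$
This open set is the product of $(0,\infty)$ with the usual sublevel set $\{A=1,\ E<T\}$. The circle acts on it by time shift. If $u$ generates $H^2(BS^1)$, then by definition
$$c_k(\Omega)=\inf\{T>0:u^{k-1}\ne0\text{ in }H^*_{S^1}(\Lambda^T)\}.$$

Let $\alpha,\beta$ be the two halves of a loop $w$, each linearly reparametrized by $[0,1]$, and put
$$e(w)=w(\tfrac12)-w(0)=v(\alpha)=-v(\beta).$$
Then
$$E(w)=2E(\alpha)+2E(\beta),\qquad A(w)=A(\alpha)+A(\beta). \tag{2}$$
If $e(w)=0$, both halves are loops, so (1) and (2) give $E(w)\ge2c(\Omega)A(w)$. Hence $e$ does not vanish on $\Lambda^T$ when $T<2c(\Omega)$.

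**Definition.** Call $T\in(0,2c(\Omega))$ *admissible* if
$$e_*:H_{2n-1}(\Lambda^T)\to H_{2n-1}(V\setminus0)$$
is nonzero. Let $\kappa(\Omega)$ be the infimum of the admissible numbers, or $2c(\Omega)$ if there are none.

Clearly $\kappa(r\Omega)=r^2\kappa(\Omega)$. Enlarging $\Omega$ shrinks $\Lambda^T$ and does not decrease $c(\Omega)$, so $\kappa$ is monotone under inclusion.

### 2.2. Polygons and generating functions

Identify $y=(y_1,\dots,y_N)\in V^N$ with the path that traverses each edge $y_j$ in time $1/N$. Then
$$v(y)=\sum_j y_j,\qquad A(y)=\tfrac12\sum_{j<k}\omega(y_j,y_k),\qquad E(y)=N\sum_j g(y_j).$$
Given $z\in V$, place this path so that $z$ is the midpoint of its endpoints. Its vertices and edge midpoints are
$$x_j=z-\tfrac12v(y)+y_1+\dots+y_j,\qquad m_j(z,y)=\tfrac12(x_{j-1}+x_j).$$
Direct differentiation gives
$$\partial_{y_j}\big(A(y)+\omega(z,v(y))\big)=\omega(m_j,\cdot). \tag{3}$$

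A *generating function* for $\phi\in G$ is a smooth function $S(z,\xi)$ on $V\times W$, with $W$ a Euclidean space, such that $\partial_\xi S$ vanishes transversally and $(z,\partial_zS)$ maps its zero set diffeomorphically onto
$$\Big\{\Big(\tfrac12(x+\phi(x)),\ \omega(\cdot,\phi(x)-x)\Big):x\in V\Big\}. \tag{4}$$
Then $-S$ generates $\phi^{-1}$. We always choose $S$ so that, outside a compact subset of $V\times W$, it equals
$$Q(\xi)=|\xi_+|^2-|\xi_-|^2,\qquad W=W_+\oplus W_- .$$

The standard construction provides such an $S$. Factor $\phi$ into an even number $k$ of $C^1$-small maps, with compactly supported generating functions $S_j:V\to\mathbb R$, and take
$$S(z,\xi)=\sum_jS_j(m_j(z,\xi))-A(\xi),\qquad \xi\in V^k.$$
The form $A$ is nondegenerate because $k$ is even. The sum and its gradient are bounded, so cutting the sum off at large $|\xi|$ does not change the fibre-critical set.

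Extend $S$ by $Q$ to $(V\cup\{\infty\})\times W$, and let $d=\dim W_+$. Viterbo's duality formula [V] says that $c(\phi)=-c(1,-S)$. Explicitly, $c(\phi)$ is the supremum of those $a$ for which projection to $W_+$ induces a nonzero map
$$H_d(\{S>a\},\{S>b\})\to H_d(W_+,W_+\setminus0),\qquad b\gg0. \tag{5}$$

### 2.3. Essential maps

Let $Y$ be a real vector space of dimension $k$, and let $M$ be a locally compact polyhedron. Call a continuous map $f:M\to Y$ *essential* if it is proper and $f^*:H^k_c(Y)\to H^k_c(M)$ is nonzero. We need four properties.

* **(E1)** An essential map is onto. Otherwise its closed image misses a ball, and the generator of $H_c^k(Y)$ can be supported in that ball.
* **(E2)** Products of essential maps are essential, by the Künneth formula.
* **(E3)** A continuous map at bounded distance from an essential map is essential, because the straight-line homotopy is proper.
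* **(E4)** Let $(M_0,M_1)$ be a finite polyhedral pair, and let $f:(M_0,M_1)\to(Y,Y\setminus0)$ be nonzero on $H_k$. Extend $f$ to $M=M_0\cup(M_1\times[1,\infty))$ by $(\mu,t)\mapsto tf(\mu)$. The extension is essential, because $H^k_c(M)\cong H^k(M_0,M_1)$ compatibly with $f^*$.

**Lemma 5.** *For every $a<c(\phi)$ there is a continuous map*
$$P=(P_0,P_+,P_-):M\to V\times W_+\times W_-$$
*such that $S\circ P>a$, the maps $P_0$ and $P_-$ are bounded, and $P_+$ is essential.*

*Proof.* If $a<0$, take $M=W_+$ and $P(\xi_+)=(z_0,\xi_+,0)$ with $|z_0|$ large.

Suppose $a\ge0$. Let $O$ be the complement in $(V\cup\{\infty\})\times W$ of $\{|z|\le R,\ |\xi|\le R\}$, with $R$ so large that $S=Q$ on $O$. On $O\cap\{S>a\}$ we have $\xi_+\ne0$. Also $\{S>b\}\subset O$ for large $b$. Hence the nonzero map (5) factors through
$$H_d(\{S>a\},\ O\cap\{S>a\}).$$
By excision we may remove the fibre over $\infty$ from this pair. So there is a map from a finite polyhedral pair $(M_0,M_1)$ into this pair, avoiding that fibre, whose $W_+$-component is nonzero on $H_d$.

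Extend it over $M_1\times[1,\infty)$ along the rays $(z,t\xi_+,\xi_-)$. These rays stay in $O\cap\{S>a\}$. Now apply (E4). ∎

## 3. Proof that $\gamma\le\kappa$

Until the last paragraph of this section, $\Omega$ is smooth and uniformly convex, and $\phi\in G(\operatorname{int}\Omega)$ has generating function $S$.

Let $h$ be the positively 2-homogeneous function with $\Omega=\{h\le1\}$, and define $X_h$ by $dh=\omega(\cdot,X_h)$. Both $h$ and $g$ are convex and $C^1$, with Lipschitz gradients. Since $g(y)=\max_x(\omega(x,y)-h(x))$, Legendre duality gives
$$dg(y)=\omega(x,\cdot)\quad\Longrightarrow\quad y=X_h(x)\ \text{ and }\ g(y)=h(x). \tag{6}$$

For $0<s<c(\Omega)$ and $N\ge1$, define a function on $V\times W\times V^N$ by
$$\Phi_s(z,\xi,y)=S(z,\xi)+\frac1sE(y)-A(y)-\omega(z,v(y)).$$

### 3.1. Critical points

**Lemma 6.** *There is a constant $C$, depending only on $\Omega$, such that $\partial_s\Phi_s\ge-\exp(C/N)$ at every critical point of $\Phi_s$.*

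*Proof.* By (3), the critical point equations are
$$\partial_\xi S=0,\qquad \partial_zS=\omega(\cdot,v(y)),\qquad dg(Ny_j/s)=\omega(m_j,\cdot).$$
By (4), the first two equations imply $x_N=\phi(x_0)$. By (6), the third gives
$$y_j=\frac sNX_h(m_j),\qquad \partial_s\Phi_s=-\frac{E(y)}{s^2}=-\frac1N\sum_jh(m_j).$$

Suppose first that $v(y)=0$. Euler's identity, applied to $\partial_y\Phi_s=0$, gives $E(y)=sA(y)$. Since $s<c(\Omega)$, inequality (1) forces $y=0$. Thus $\partial_s\Phi_s=0$.

Suppose now that $v(y)\ne0$. Then $\phi$ moves $x_0$, so $h(x_0)\le1$. We have $dh(m_j)y_j=0$, and $|y_j|^2\le C'N^{-2}h(m_j)$ with $C'$ depending only on $\Omega$. Convexity of $h$ and the Lipschitz bound on $dh$ give, respectively,
$$h(m_j)\le h(x_{j-1}),\qquad h(x_j)\le(1+CN^{-2})\,h(m_j).$$
By induction, $h(m_j)\le(1+CN^{-2})^N\le\exp(C/N)$ for all $j$. ∎

**Lemma 7.** *Let $0<s_0<s_1<c(\Omega)$ and $\theta>\exp(C/N)$. For sufficiently large $R$,*
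$$\partial_s\Phi_s+R|\nabla\Phi_s|^2\ge-\theta$$
*everywhere, for all $s\in[s_0,s_1]$.*

*Proof.* Write $X=(z,\xi,y)$. Replacing $S$ by $Q$ in $\Phi_s$ gives a positively 2-homogeneous function $\Phi^0_s$. At a critical point of $\Phi_s^0$ we have $\xi=0$ and $v(y)=0$. Then $y=0$, as in Lemma 6, and (3) gives $z=0$.

By homogeneity and compactness, $|\nabla\Phi_s^0(X)|\ge\rho|X|$ for some $\rho>0$ and all $s\in[s_0,s_1]$. The difference $\nabla\Phi_s-\nabla\Phi^0_s$ is bounded, and $|\partial_s\Phi_s|\le\mathrm{const}\cdot|X|^2$. So the inequality holds outside a fixed ball for all large $R$.

Inside that ball, the set of $(s,X)$ with $\partial_s\Phi_s\le-\theta$ is compact. By Lemma 6, $\nabla\Phi_s$ does not vanish on it. Increasing $R$ finishes the proof. ∎

### 3.2. A family on which $\Phi_s$ is large

Fix $N$ and $s_1\in(0,c(\Omega))$. By (1), the function $E/s_1-A$ is positive at every nonzero $y$ with $v(y)=0$. Compactness of the unit sphere of $V^N$ gives $\lambda,\rho>0$ such that
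$$\frac1{s_1}E(y)-A(y)+\lambda|v(y)|^2\ge\rho|y|^2\quad\text{on }V^N. \tag{7}$$
The constant $\lambda$ does not depend on $S$.

**Proposition 8.** *Let $a<c(\phi)$, $\delta>0$ and $\theta>\exp(C/N)$, and let $P$ be given by Lemma 5. There is a continuous map $f:M\times V^N\to V\times W\times V^N$, at bounded distance from*
$$(\mu,y)\mapsto\big(i\lambda v(y),\,P_+(\mu),\,y\big),$$
*such that $\Phi_{s_1}\circ f\ge a-\delta-\theta s_1$.*

*Proof.* Start with
$$f_0(\mu,y)=\big(P_0(\mu)+i\lambda v(y),\ P_+(\mu)+P_-(\mu),\ y\big).$$
The function $S$ is uniformly Lipschitz in $z$, the map $P_0$ is bounded, and $-\omega(i\lambda v,v)=\lambda|v|^2$. By (7), there is a constant $C_1$ such that, for all $0<s\le s_1$,
$$\Phi_s(f_0(\mu,y))\ge S(P(\mu))-C_1|y|+\rho|y|^2+\Big(\frac1s-\frac1{s_1}\Big)E(y). \tag{8}$$

Since $P_+$ is proper and $P_-$ is bounded, $S\circ P$ tends to $+\infty$ at infinity. So (8) shows that, outside one compact subset of $M\times V^N$, we have $\Phi_s\circ f_0\ge a+1$ for all $s\le s_1$.

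Also, $E(y)$ is bounded below by a positive multiple of $|y|^2$. So (8) lets us choose $s_0\in(0,s_1)$ with $\Phi_{s_0}\circ f_0\ge a-\delta$ everywhere.

Take $R$ from Lemma 7. Choose a smooth function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,a]$ and to $0$ on $[a+1,\infty)$. Consider
$$\frac{dX}{ds}=R\,\chi(\Phi_s(X))\,\nabla\Phi_s(X),\qquad s\in[s_0,s_1].$$
The right side is locally Lipschitz and has linear growth, so the flow exists. Let $f$ be $f_0$ followed by the flow from $s_0$ to $s_1$. Then $f=f_0$ outside a compact set, which proves the assertion about bounded distance.

Along a solution, Lemma 7 gives $\frac d{ds}\Phi_s(X(s))\ge-\theta$ whenever $\Phi_s(X(s))\le a$. A solution starting at a value at least $a-\delta$ therefore ends at a value at least $a-\delta-\theta s_1$. ∎

### 3.3. The intersection argument

Let $T$ be admissible. We prove that $\gamma(\phi)\le T$.

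Choose a finite polyhedron $Z$ and a map $Z\to\Lambda^T$ whose composition with $e$ is nonzero on $H_{2n-1}$. Replace each loop by its piecewise linear interpolation at the times $j/2N$. This does not change $e$. The interpolations converge in $H^1$, uniformly on compact sets, so the new loops lie in $\Lambda^T$ for all large $N$. Fix such an $N$.

Extend the family by scaling to the cone
$$\widehat Z=(Z\times[0,\infty))/(Z\times\{0\}).$$
For $\zeta\in\widehat Z$, write $w_\zeta$ for the loop and $\alpha_\zeta,\beta_\zeta\in V^N$ for its halves. Then
$$E(w_\zeta)\le TA(w_\zeta), \tag{9}$$
and $\zeta\mapsto e(w_\zeta)$ is an essential map $\widehat Z\to V$, by (E4).

Put $s_1=T/2<c(\Omega)$. Choose $a<c(\phi)$, $a'<c(\phi^{-1})$, $\delta>0$ and $\theta>\exp(C/N)$. Proposition 8 applied to $S$ gives a map $f=(z,\xi,\eta)$ on $M\times V^N$.

Apply it also to $-S$, with the same $\lambda$. This gives a map $f'=(z',\xi',\eta')$ on $M'\times V^N$. The roles of $W_+$ and $W_-$ are now exchanged, so the essential map supplied by Lemma 5 is $P'_-:M'\to W_-$. Write $\Phi'_s$ for the function built from $-S$.

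Define
$$F:M\times V^N\times M'\times V^N\times\widehat Z\to V\times W\times V^N\times V^N,$$
$$F(\mu,y,\mu',y',\zeta)=(z-z',\ \xi-\xi',\ \eta-\alpha_\zeta,\ \eta'-\beta_\zeta).$$
Use the coordinates $r=y-\alpha_\zeta$ and $r'=y'-\beta_\zeta$ on the domain. Then $F$ is at bounded distance from
$$\Big(i\lambda\big(2e(w_\zeta)+v(r)-v(r')\big),\ \ P_+(\mu)-P'_-(\mu'),\ \ r,\ \ r'\Big).$$
This is a linear isomorphism applied to the product map
$$\big(e(w_\zeta),\,P_+(\mu),\,P_-'(\mu'),\,r,\,r'\big).$$
By (E2) and (E3), $F$ is essential. By (E1), it has a zero.

At a zero, $f=(z,\xi,\alpha_\zeta)$ and $f'=(z,\xi,\beta_\zeta)$, with the same $z$ and $\xi$. Add the two lower bounds from Proposition 8. The terms $S$ and $-S$ cancel. So do the terms $\omega(z,v)$, because $v(\alpha_\zeta)=-v(\beta_\zeta)$. By (2) and (9),
$$a+a'-2\delta-\theta T\le\Phi_{s_1}(z,\xi,\alpha_\zeta)+\Phi'_{s_1}(z,\xi,\beta_\zeta)=\frac1TE(w_\zeta)-A(w_\zeta)\le0 .$$
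Passing to the limit in $a,a',\delta,\theta$ gives $\gamma(\phi)\le\exp(C/N)\,T$. Letting $N\to\infty$ gives $\gamma(\phi)\le T$.

We also have $\gamma(\phi)\le2c(\Omega)$, by the definition of the spectral capacity. Hence $\gamma(\operatorname{int}\Omega)\le\kappa(\Omega)$.

Finally, let $\Omega$ be an arbitrary convex body. Choose a smooth uniformly convex $\Omega'$ with $\Omega\subset\operatorname{int}\Omega'\subset(1+\varepsilon)\Omega$. Then
$$\gamma(\Omega)\le\gamma(\operatorname{int}\Omega')\le\kappa(\Omega')\le(1+\varepsilon)^2\kappa(\Omega).$$
Letting $\varepsilon\to0$ proves $\gamma(\Omega)\le\kappa(\Omega)$. ∎

## 4. The rest of Theorem 1, and the corollaries

### 4.1. The inequality $\kappa\le c_n$

Since $\kappa\le2c$, it suffices to show that every $T$ with $c_n(\Omega)<T<2c(\Omega)$ is admissible.

Let $\tau$ generate $H^1(\mathbb{RP}^\infty)$. The circle bundle
$$\Lambda^T\times_{\mathbb Z/2}S^\infty\to\Lambda^T\times_{S^1}S^\infty$$
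is pulled back from $\mathbb{RP}^\infty\to\mathbb{CP}^\infty$. The class $\tau$ restricts to a generator on each fibre, and $u$ pulls back to $\tau^2$. Since $u^{n-1}\ne0$ on the base, the Leray–Hirsch theorem shows that $\tau^{2n-1}\ne0$ on the total space.

Shifting time by $1/2$ changes the sign of $e$. Thus $e/|e|$ defines a map of double covers, from
$$\Lambda^T\times S^\infty\to\Lambda^T\times_{\mathbb Z/2}S^\infty\qquad\text{to}\qquad S^{2n-1}\to\mathbb{RP}^{2n-1}.$$
Let $o$ generate $H^{2n-1}(S^{2n-1})$. By the Gysin sequence, its transfer is the top class of $\mathbb{RP}^{2n-1}$. By naturality, the transfer of $(e/|e|)^*o$ is $\tau^{2n-1}\ne0$. Hence $(e/|e|)^*o\neq0$, and $T$ is admissible. ∎

### 4.2. The inequality $c_n\le\operatorname{sh}$

**Lemma 9.** *If a $(2n-1)$-sphere with a circle action maps equivariantly to $\Lambda^T$, then $c_n(\Omega)\le T$.*

*Proof.* By the Gysin sequence, multiplication by $u$ is injective on the equivariant cohomology of the sphere in degrees $0,2,\dots,2n-4$. So $u^{n-1}$ is nonzero there, and hence on $\Lambda^T$. ∎

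By monotonicity and scaling, we may assume that $\Omega$ is smooth and uniformly convex. For a unit vector $x$, let $\Omega_x$ be the orthogonal projection of $\Omega$ to $\mathbb Cx$, and let $a_x$ be its area. Let $w_x$ traverse $\partial\Omega_x$ counterclockwise, starting on the ray $\mathbb R_+x$, with $\omega(w_x,\dot w_x)=2a_x$.

For $y\in\mathbb Cx$, the functional $\omega(\cdot,y)$ factors through the projection. Therefore $\sigma(\dot w_x)=\omega(w_x,\dot w_x)=2a_x$, and
$$E(w_x)=a_x^2,\qquad A(w_x)=a_x .$$
The map $x\mapsto w_x$ is a continuous injection of $S^{2n-1}$ into $\mathcal L$. Its image is invariant under time shift and lies in $\Lambda^T$ for every $T>\operatorname{sh}(\Omega)$. Lemma 9 applies. ∎

### 4.3. The packing inequality

This is Cant's argument with one commutator added. Suppose that $\psi(K_1)$ and $K_2$ are unlinked, and let $U\supset\Omega$ be open. Choose neighbourhoods $U_j\subset U$ of $K_j$ so small that an element of $G$ moves $\psi(U_1)$ and $U_2$ to opposite sides of a hyperplane.

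For $\phi_j\in G(U_j)$, put $\phi=\psi\phi_1\psi^{-1}\phi_2^{-1}$. By (F1) and (F2), $c(\phi)\ge c(\phi_1)$ and $c(\phi^{-1})\ge c(\phi_2)$. On the other hand,
$$\phi=\psi\cdot(\phi_1\psi^{-1}\phi_1^{-1})\cdot(\phi_1\phi_2^{-1}).$$
So (F1) gives
$$c(\phi_1)+c(\phi_2)\le\gamma(\phi)\le2\gamma(\psi)+\gamma(U).$$
Taking suprema over $\phi_1,\phi_2$ and infima over $U,\psi$ yields
$$c(K_1)+c(K_2)\le\gamma(\Omega)+2\ell(K_1,K_2).$$
This completes the proof of Theorem 1. ∎

If a hyperplane cuts $\Omega$ into convex bodies $\Omega_1,\Omega_2$, shrinking each slightly about an interior point makes them unlinked. Consequently
$$c(\Omega_1)+c(\Omega_2)\le\sup\{c(K_1)+c(K_2):K_1,K_2\subset\Omega\text{ unlinked}\}\le\gamma(\Omega). \tag{10}$$

### 4.4. The corollaries

*Proof of Corollary 2.* Let $D=\operatorname{diam}(K_1\cup K_2)$, and let $\Omega$ be the closed $\varepsilon$-neighbourhood of the convex hull of $K_1\cup K_2$. Each projection of $\Omega$ has diameter at most $D+2\varepsilon$. The planar isodiametric inequality gives $\operatorname{sh}(\Omega)\le\frac\pi4(D+2\varepsilon)^2$. Apply Theorem 1 and let $\varepsilon\to0$. ∎

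*Proof of Corollary 3.* (a) We have $c\le\gamma\le c_n=c$. Additivity follows from (10) and Haim-Kislev's inequality $c(\Omega)\le c(\Omega_1)+c(\Omega_2)$, which holds for every hyperplane cut of a convex body [HK1].

(b) If $\Omega$ is Zoll, the flow of $X_h$ on the sphere $\partial\Omega$ has period $c(\Omega)$. Sending a point to its orbit, reparametrized to period one, is an equivariant map $\partial\Omega\to\mathcal L$. These loops have $E=c(\Omega)^2$ and $A=c(\Omega)$. Lemma 9 gives $c_n=c_1$, so (a) applies. The converse is [Ca, Corollary 3 and Theorem 5]. ∎

## 5. Proof of Theorem 4

Here $\sigma(q+ip)=|q|+|p|$, and $A=-\oint p\,dq$ on loops. In every dimension, $c(\Omega)=4$ [AKO].

### 5.1. The upper bound

The triples $a=(a_1,a_2,a_3)\in(\mathbb R^n)^3$ with
$$\sum_j a_j=0,\qquad\sum_j|a_j|=3\sqrt3$$
form a $(2n-1)$-sphere. Fix a small $\delta>0$ and put $p_j=-a_j/\max\{|a_j|,\delta\}$. Let $w_a$ be the closed hexagon with successive edges
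$$a_1,\quad i(p_2-p_1),\quad a_2,\quad i(p_3-p_2),\quad a_3,\quad i(p_1-p_3),$$
parametrized with constant $\sigma$-speed. The map $a\mapsto w_a\in\mathcal L$ is continuous, by dominated convergence for the velocities, and $w_{-a}=-w_a$. We have
$$A(w_a)=-\sum_j\langle p_j,a_j\rangle\ge3\sqrt3-3\delta .$$

Since $\sum_{j<k}|p_j-p_k|^2\le3\sum_j|p_j|^2\le9$, the triangle $p_1p_2p_3$ has perimeter at most $3\sqrt3$. So $L(w_a)\le6\sqrt3$ and $E(w_a)\le27$. Thus all the loops $w_a$ lie in $\Lambda^T$ whenever
$$\frac{27}{3\sqrt3-3\delta}<T<8 .$$
The map $a\mapsto e(w_a)\in V\setminus0$ is odd, so it has odd degree by Borsuk's theorem. Hence $T$ is admissible. Letting $\delta\to0$ gives $\kappa(\Omega)\le3\sqrt3$.

### 5.2. The lower bound

Let $v_0=(1,i,0,\dots,0)$.

**Lemma 10.** *Every path $\alpha$ with $v(\alpha)\in\mathbb Rv_0$ satisfies $E(\alpha)\ge\frac{3\sqrt3}2A(\alpha)$.*

*Proof.* Write $\alpha=(\alpha',\alpha'')$ in $\mathbb C^2\oplus\mathbb C^{n-2}$. Area is additive, and Minkowski's inequality gives $E(\alpha)\ge E(\alpha')+E(\alpha'')$. The path $\alpha''$ is closed, so $E(\alpha'')\ge\max\{0,4A(\alpha'')\}$. It therefore suffices to treat $n=2$.

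Let $J$ be the rotation of $\mathbb R^2$ by $\pi/2$. The linear symplectic involution $\iota(q,p)=(Jp,-Jq)$ preserves $\Omega$ and sends $v_0$ to $-v_0$. The involution $Iw=\iota w(\cdot+\frac12)$ of $\mathcal L$ preserves $E$ and $A$.

The loop with halves $\alpha$ and $\iota\alpha$ is fixed by $I$. By (2), it has energy $4E(\alpha)$ and area $2A(\alpha)$. We may assume $A(\alpha)>0$, and it is enough to prove that
$$T_0:=\inf\{E(w):Iw=w,\ A(w)=1\}\ge3\sqrt3 .$$

A minimizer $w$ exists, because $A$ is weakly continuous on bounded sets and $E$ is continuous, convex and coercive. By homogeneity, $w$ minimizes $E-T_0A$ on the fixed space of $I$. For any $\eta\in\mathcal L$, put $\bar\eta=\frac12(\eta+I\eta)$. Convexity and invariance give, for one-sided directional derivatives,
$$E'(w;\eta)\ge E'(w;\bar\eta)\ge T_0\,dA(w)\bar\eta=T_0\,dA(w)\eta .$$
So $w$ is a weak critical point of Clarke's functional on the full loop space. By Clarke's correspondence [Cl, AO], after scaling and translation it is a generalized closed characteristic on $\partial\Omega$ of action $T_0$.

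These characteristics correspond to closed billiard trajectories in the unit disc and to multiple traversals of its boundary, and their action is their length [AO]. A billiard polygon with $k\ge3$ bounces has length at least $2k\sin(\pi/k)\ge3\sqrt3$. The boundary has length $2\pi>3\sqrt3$.

The remaining trajectories bounce twice along a diameter $\mathbb Rd$. Their characteristics lie in the plane $\mathbb Rd\times\mathbb Rd$, which $\iota$ maps to its orthogonal complement. They are therefore not fixed by $I$. Hence $T_0\ge3\sqrt3$. ∎

Let $\Omega_+=\Omega\cap\{\omega(\cdot,v_0)\le0\}$, and write $\sigma_+$ and $L_+$ for its support function and length functional. We bound its capacity by rearranging edges, in the spirit of [HK1]. Lagrange duality gives
$$\sigma_+(y)=\min_{r\ge0}\sigma(y-rv_0).$$

Take a closed polygon $w$ with edges $y_j$ and $A(w)>0$. Write $y_j=y'_j+r_jv_0$, with $r_j\ge0$ and $\sigma_+(y_j)=\sigma(y_j')$. Replace each $y_j$ by the three edges
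$$\tfrac12r_jv_0,\qquad y_j',\qquad \tfrac12r_jv_0 .$$
This does not change the area.

Since $\omega(v_0,v_0)=0$, the area is an affine function of the lengths of the inserted edges. Keeping the sum of these lengths fixed, we can therefore put it all into one inserted edge without decreasing the area. Deleting that edge leaves a path $\alpha$ with
$$v(\alpha)\in\mathbb Rv_0,\qquad L(\alpha)=L_+(w),\qquad A(\alpha)\ge A(w).$$
Parametrize $\alpha$ with constant speed. Lemma 10 gives $L_+(w)^2/4\ge\frac{3\sqrt3}2A(w)$. Hence $c(\Omega_+)\ge\frac{3\sqrt3}2$.

The other half of $\Omega$ is $-\Omega_+$, which has the same capacity. Together with (10), Theorem 1 and §5.1, this proves Theorem 4. ∎
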